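\documentclass[12pt]{article}
\usepackage{cite,amsmath,amssymb}

\begin{document}
\title{\large\bf Sharp sum uncertainty relations with commutator terms for $N$ observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact correction that the sum of the commutator expectations makes to the triangle inequality for the standard deviations of $N$ observables.
Both sum uncertainty relations of Chen and Fei [Sci. Rep. 5, 14238 (2015)] are thereby strengthened. The variance bound increases strictly as soon as one commutator has a nonzero expectation.
We also find, for every $N$, the best constants relating the pairwise commutators to the sum of variances, the sum of standard deviations and the product of standard deviations.
Spin systems that attain the bounds are given and used for comparison with earlier relations.
\end{abstract}
\bigskip

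Quantum theory limits how sharply several observables can be defined in a single state. For two observables the standard expression of this limit is Robertson's inequality \cite{Robertson},
\begin{equation}\label{rob}
\Delta A\,\Delta B\geq\tfrac12|\langle[A,B]\rangle|,
\end{equation}
with $(\Delta A)^2=\langle A^2\rangle-\langle A\rangle^2$. Since a product vanishes together with one factor, sums of uncertainties are often more informative \cite{Pati,Maccone}. They are also the quantities needed in entanglement tests \cite{Hofmann,Guhne}.

For observables $A_1,\dots,A_N$ in a pure or mixed state, put $S=\sum_iA_i$ and
$$
V=\sum_i(\Delta A_i)^2,\qquad L=\sum_i\Delta A_i,\qquad s=\Delta S,
$$
$$
d_{ij}=\Delta(A_i+A_j),\qquad D=\sum_{i<j}d_{ij},\qquad Q=\sum_{i<j}d_{ij}^2 .
$$
Pati and Sahu \cite{Pati} observed that $L\geq s$, and the two-observable relation of Maccone and Pati \cite{Maccone} gives $V\geq Q/(2N-2)$. For $N\geq3$, Chen and Fei \cite{ChenFei} improved these bounds to
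\begin{equation}\label{cf}
V\geq B_V:=\frac{1}{N-2}\left[Q-\frac{D^2}{(N-1)^2}\right],\qquad
L\geq B_L:=\frac{D-s}{N-2}.
\end{equation}
Later refinements \cite{Song17,ZhangFei,Wu} also use the uncertainties of differences such as $A_i-A_j$. Like (\ref{cf}), they rest on norm inequalities that hold equally for classical random variables, and no commutator appears in them.

A second line of work bounds the uncertainties by
$$
c_{ij}=|\langle[A_i,A_j]\rangle|,\qquad K=\sum_{i<j}c_{ij}.
$$
For three observables the sharp relations are $V\geq K/\sqrt3$ and $\prod_i(\Delta A_i)^2\geq3^{-3/2}\prod_{i<j}c_{ij}$ \cite{KW14,Song16,Dodonov18,Liang}. For general $N$ one knows that
\begin{equation}\label{l2}
V^2\geq\sum_{i<j}c_{ij}^2,
\end{equation}
see \cite{KW18,Dodonov18} and the review \cite{Dodonov26}. Kechrimparis and Weigert \cite{KW18} also found the special role of regular polygons for linear combinations of one position and one momentum. Liang, Li and Fei \cite{Liang} considered the largest constant $k_N$ in $V\geq k_NK$, and Huang \cite{Huang} recently noted that $k_4<1/\sqrt3$. To our knowledge, neither $k_N$ nor its product-form counterpart has been determined for $N\geq4$.

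In this article we join the two lines. We prove a weighted relation among the variances, $s$ and $K$, and show that it is optimal. From it we derive bounds that are never below those in (\ref{cf}), and in general are strictly above them. We then obtain the sharp commutator constants for all $N$, in both sum and product form.

\medskip
\noindent{\bf Results}

\medskip
{\sf Variance-based sum uncertainty relations}~
Our basic relation assigns an angle to each observable.

{\bf Theorem 1}~Let $N\geq2$, and let $\alpha_1,\dots,\alpha_N>0$ have sum $\alpha\leq\pi/2$. Any $N$ observables satisfy
\begin{equation}\label{main}
\sum_{i=1}^N\cot\alpha_i\,(\Delta A_i)^2\geq s^2\cot\alpha+K.
\end{equation}
Moreover, suppose that all $\Delta A_i$ and $K$ are positive. Among all states and observables with these values of $\Delta A_i$ and $K$, the maximum of $s^2$ is exactly
\begin{equation}\label{opt}
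\inf_{\alpha_i>0,\ \alpha<\pi/2}\ \tan\alpha\left[\sum_{i=1}^N\cot\alpha_i\,(\Delta A_i)^2-K\right].
\end{equation}

All proofs are given in Methods.

The extremal systems are simple. With $X,Y,Z$ the Pauli matrices, associate to a complex number $z$ the qubit observable
$$
A(z)=({\rm Re}\,z)X+({\rm Im}\,z)Y,
$$
measured in the state $|0\rangle$. The observables $A(z_i)$ give equality in (\ref{main}) when $z_1,\dots,z_N$ are successive chords of a circle with central angles $2\alpha_1,\dots,2\alpha_N$. Thus (\ref{main}) is a quantum counterpart of the classical fact that cyclic polygons maximize area. We call the equal-angle case $A_j=A(e^{2ij\theta})$, $0<\theta\leq\pi/(2N)$, the {\it fan of angle $\theta$}.

To improve the first bound in (\ref{cf}), we apply Theorem 1 to the sums $A_i+A_j$. Let $K'$ be the sum of $|\langle[A_i+A_j,A_k+A_l]\rangle|$ over all unordered choices of two distinct pairs $\{i,j\}$ and $\{k,l\}$. Define
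$$
\Phi=\inf\ \tan\alpha\left[\sum_{i<j}d_{ij}^2\cot\alpha_{ij}-K'\right],
$$
where the infimum runs over $\alpha_{ij}>0$ with $\alpha=\sum_{i<j}\alpha_{ij}<\pi/2$.

{\bf Theorem 2}~For $N\geq3$ observables with $D>0$,
\begin{equation}\label{var}
V\geq\frac{1}{N-2}\left[Q-\frac{\Phi}{(N-1)^2}\right]
\geq B_V+\frac{3K'^2}{4(N-2)(N-1)^2D^2}.
\end{equation}
For $N=3$ and positive $d_{ij}$ and $K'$, the middle expression is the exact minimum of $V$ compatible with $d_{12},d_{13},d_{23}$ and $K'$. Furthermore, for all $N\geq2$ and $0<\theta\leq\pi/(2N)$,
\begin{equation}\label{QK}
V\geq\frac{Q\cot N\theta+K}{\cot\theta+(N-2)\cot N\theta},
\end{equation}
with equality for the fan of angle $\theta$.

For $N\geq3$ each $A_i$ is a linear combination of pair sums, so $K'=0$ only if all $c_{ij}=0$. Hence (\ref{var}) is strictly tighter than (\ref{cf}) whenever one commutator has a nonzero expectation. We do not claim that (\ref{var}) is optimal for $N\geq4$.

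This gain cannot be reproduced by any bound depending on the $d_{ij}$ alone. Indeed, suppose that $d_{ij}=x_i+x_j$ with real $x_i$. This always holds for $N=3$, and it holds for any $N$ when the $d_{ij}$ are equal. The commuting observables $A(x_i)$ then have the same $d_{ij}$ and satisfy $V=B_V$.

Bounds that use both $\Delta(A_i+A_j)$ and $\Delta(A_i-A_j)$ are of a different kind, since their input already fixes $V$ through the parallelogram law. We make no general pointwise comparison with them. We note, however, that the third bound in Theorem 2 of \cite{Wu} is a convex combination of $B_V$ and this exact expression for $V$. It therefore improves when $B_V$ is replaced by either bound in (\ref{var}).

As $\theta\to0$, relation (\ref{QK}) reduces to $V\geq Q/(2N-2)$. At $\theta=\pi/(2N)$ it determines the constant of \cite{Liang,Huang}:
\begin{equation}\label{kN}
V\geq k_NK,\qquad k_N=\tan\frac{\pi}{2N}.
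\end{equation}
In particular $k_4=\sqrt2-1$. This one special case can also be deduced from Pick's bound on the eigenvalues of a real antisymmetric matrix \cite{Pick}.

As an example we take the test case of \cite{ChenFei}: the observables $X,Y,Z$ in the pure state with Bloch vector $(\cos t/\sqrt2,\cos t/\sqrt2,\sin t)$. Here $V=2$, while $B_V$ is at most $3/2$. Let $\pi/2\leq t<\pi$, and identify the plane orthogonal to the Bloch vector with $\mathbb C$. The projections of the three pair sums onto this plane are $x-iy$, $m$ and $x+iy$, where
$$
x=|\cos t|+\frac{\sin t}{\sqrt2},\qquad y=\frac1{\sqrt2},\qquad m=\sqrt2\sin t .
$$
These are three successive sides of an isosceles trapezoid, and hence successive chords of a circle. Their arc is shorter than a half circle, because $x(m+x)\geq1>y^2$. The pair sums thus saturate (\ref{main}), and the first bound in (\ref{var}) takes the exact value $2$ on this whole interval.

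\medskip
{\sf Standard deviation-based sum uncertainty relations}~
We now turn to $L$, beginning with the sharp form of the relation $L\geq s$.

{\bf Theorem 3}~For $N\geq2$ observables and $0<\theta\leq\pi/(2N)$,
\begin{equation}\label{dido}
L^2\geq N\tan\theta\,\left(s^2\cot N\theta+K\right),
\end{equation}
with equality for the fan of angle $\theta$.

The limit $\theta\to0$ gives $L\geq s$. The other endpoint gives
\begin{equation}\label{iso}
\left(\sum_{i=1}^N\Delta A_i\right)^2\geq N\tan\frac{\pi}{2N}\sum_{i<j}|\langle[A_i,A_j]\rangle|,
\end{equation}
which is stronger than (\ref{kN}) because $L^2\leq NV$.

To improve the second bound in (\ref{cf}), define $\ell_{ij}\geq0$ by
$$
\ell_{ij}^2=\begin{cases}d_{ij}^2+c_{ij}^2/d_{ij}^2,&c_{ij}<d_{ij}^2,\\ 2c_{ij},&c_{ij}\geq d_{ij}^2.\end{cases}
$$
Then $\ell_{ij}\geq d_{ij}$, strictly so if $c_{ij}>0$. With $\gamma_{ij}=|\langle[S,A_i+A_j]\rangle|$, define also
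$$
m_{ij}=\begin{cases}
\left(s^2+d_{ij}^2-\sqrt{4s^2d_{ij}^2-\gamma_{ij}^2}\right)^{1/2},&N=3,\\[3mm]
\displaystyle\frac{1}{N-3}\sum_{k<l,\ k,l\notin\{i,j\}}\ell_{kl},&N\geq4.
\end{cases}
$$

{\bf Theorem 4}~For $N\geq3$ observables, both factors in every term of
$$
R=\sum_{i<j}(\ell_{ij}-d_{ij})(m_{ij}+s-d_{ij})
$$
are nonnegative, and
\begin{equation}\label{hl}
L\geq B_L+\frac12\left[\sqrt{(B_L+s)^2+\frac{4R}{N-2}}-(B_L+s)\right].
\end{equation}
Equality holds for every fan of angle $\theta\leq\pi/(4N-4)$.

Thus (\ref{hl}) is never weaker than (\ref{cf}), and it is strictly tighter when $R>0$. For $N\geq4$ it suffices that $c_{ij}c_{kl}>0$ for two disjoint pairs. For $N=3$ it suffices that $c_{ij}\gamma_{ij}>0$ for one pair.

Consider the spin-1 example of \cite{ChenFei}, namely $J_x,J_y,J_z$ in the state $\cos\frac t2\,|J_z=1\rangle+\sin\frac t2\,|J_z=-1\rangle$, with $\hbar=1$. Here $c_{xy}=|\cos t|$, $c_{xz}=c_{yz}=0$, $d_{xy}=1$ and $s^2=1+\sin^2t$. Therefore
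$$
R=2\left(\sqrt{1+\cos^2t}-1\right)\left(\sqrt{1+\sin^2t}-1\right).
$$
This vanishes only at multiples of $\pi/2$, where $B_L$ already equals $L$. At every other $t$ the new bound is strictly tighter.

The improvement persists for many observables. For the fan of angle $\pi/(2N)$ we have $V=L=N$, and (\ref{kN}) and (\ref{iso}) are exact. In this case $d_{ij}=2\cos\frac{(j-i)\pi}{2N}$, so $D/N^2\to8/\pi^2$ and $Q/N^2\to1+4/\pi^2$ as $N\to\infty$. The earlier bounds then reach only
$$
\frac{B_V}{V}\to1+\frac4{\pi^2}-\frac{64}{\pi^4}\approx0.75,\qquad\frac{B_L}{L}\to\frac8{\pi^2}\approx0.81 .
$$

Finally, (\ref{iso}) extends to other powers of the standard deviations. The limit of small powers is a product relation.

{\bf Theorem 5}~Let $N\geq2$ and $0<p\leq2$, and put $T_p=\sum_{k=1}^{N-1}\left(2\sin\frac{k\pi}{N}\right)^p$. Any $N$ observables satisfy
\begin{equation}\label{pow}
\left[\sum_{i=1}^N(\Delta A_i)^p\right]^2\geq\frac{2N}{T_p}\sum_{i<j}|\langle[A_i,A_j]\rangle|^p
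\end{equation}
and
\begin{equation}\label{prod}
\prod_{i=1}^N\Delta A_i\geq N^{-\frac{N}{2(N-1)}}\prod_{i<j}|\langle[A_i,A_j]\rangle|^{\frac1{N-1}} .
\end{equation}
The fan of angle $\pi/(2N)$ gives equality in both, so the constants are optimal.

The case $p=2$ of (\ref{pow}) is the known relation (\ref{l2}), and $p=1$ is (\ref{iso}). Relation (\ref{prod}) is Robertson's inequality (\ref{rob}) for $N=2$, and the sharp triple relation for $N=3$. For general $N$, applying (\ref{l2}) to $A_i/\Delta A_i$ and using the arithmetic-geometric mean inequality gives (\ref{prod}) only with the constant $[(N-1)/(2N)]^{N/4}$. That constant decays exponentially, whereas the optimal one is asymptotic to $N^{-1/2}$.

\medskip
\noindent{\bf Conclusion}

We have found the largest possible uncertainty of a sum of $N$ observables when the individual uncertainties and the commutator sum $K$ are given. This leads to explicit commutator corrections to both relations of Chen and Fei. We have also obtained the optimal constants in the commutator bounds for the sum of variances, the sum of standard deviations and their product. For every $N$, all three are attained by equally spaced coplanar spin components of one qubit. For quadratures of any number of bosonic modes the commutators are constants, and (\ref{kN}), (\ref{pow}) and (\ref{prod}) become state independent.

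\medskip
\noindent{\bf Methods}

As in \cite{ChenFei}, we represent the observables in a state $\rho$ by the vectors $a_i=(A_i-\langle A_i\rangle)\sqrt\rho$, with inner product $\langle a,b\rangle={\rm Tr}\,a^\dagger b$. All variances are assumed finite. Writing $w_i=\Delta A_i$, we have
$$
w_i=\|a_i\|,\quad d_{ij}=\|a_i+a_j\|,\quad s=\Big\|\sum_ia_i\Big\|,\quad c_{ij}=2|{\rm Im}\langle a_i,a_j\rangle| .
$$
For unbounded observables the last formula is taken as the definition of $c_{ij}$. The inequalities are proved below for arbitrary vectors $a_i$. Expanding the squares gives
\begin{equation}\label{id}
Q=s^2+(N-2)V.
\end{equation}
Since $A(z)|0\rangle=z|1\rangle$, the observables $A(z_i)$ have $\langle a_i,a_j\rangle=\bar z_iz_j$.

\medskip
{\sf Proof of Theorem 1}~Expand the $a_i$ in an orthonormal basis. The quantities $w_i^2$ and $s^2$ are sums of contributions from the single coordinates, and $c_{ij}$ is at most the sum of its contributions. It therefore suffices to prove, for complex numbers $z_i$, that
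\begin{equation}\label{scalar}
\sum_i|z_i|^2\cot\alpha_i\geq\Big|\sum_iz_i\Big|^2\cot\alpha+2\sum_{i<j}|{\rm Im}\,\bar z_iz_j| .
\end{equation}
Multiply by a common phase so that $\sum_iz_i\geq0$, and then replace $z_i$ by $-z_i$ whenever ${\rm Re}\,z_i<0$. This does not decrease $|\sum_iz_i|$ and leaves the other terms unchanged. As $\cot\alpha\geq0$, we may thus assume that all arguments lie in $[-\pi/2,\pi/2]$. Relabel the pairs $(z_i,\alpha_i)$ in order of increasing argument. Then ${\rm Im}\,\bar z_iz_j\geq0$ for $i<j$.

For $\beta,\eta>0$ with $\beta+\eta<\pi$, comparison of coefficients gives the identity
\begin{equation}\label{sq}
\begin{split}
|x|^2\cot\beta+|y|^2\cot\eta&-|x+y|^2\cot(\beta+\eta)-2\,{\rm Im}\,\bar xy\\
&=\frac{|xe^{i\beta}\sin\eta-ye^{-i\eta}\sin\beta|^2}{\sin\beta\,\sin\eta\,\sin(\beta+\eta)}\geq0,
\end{split}
\end{equation}
which is a form of the classical Neuberg--Pedoe inequality for two triangles. Put $\beta_k=\alpha_1+\dots+\alpha_k$ and $\beta_0=0$. Apply (\ref{sq}) with $x=z_1+\dots+z_{k-1}$, $y=z_k$, $\beta=\beta_{k-1}$ and $\eta=\alpha_k$. The sum over $k=2,\dots,N$ telescopes to (\ref{scalar}), and (\ref{main}) follows.

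Now take the successive chords
\begin{equation}\label{chord}
z_k=\lambda\sin\alpha_k\,e^{i(\beta_{k-1}+\beta_k)},\qquad\lambda>0 .
\end{equation}
Their arguments increase within $(0,\pi)$, and $z_1+\dots+z_k=\lambda\sin\beta_k\,e^{i\beta_k}$. Every square in (\ref{sq}) then vanishes, so the $A(z_k)$ give equality in (\ref{main}).

It remains to prove optimality. By (\ref{main}), the number (\ref{opt}) is an upper bound for $s^2$. Given $w_i>0$, put $\alpha_i(\lambda)=\arcsin(w_i/\lambda)$. The sum $\alpha(\lambda)$ exceeds $\pi/2$ at $\lambda=\max_iw_i$ and decreases to zero, so it equals $\pi/2$ at a unique $\lambda_0$. For $\lambda\geq\lambda_0$, the chords (\ref{chord}) define observables with standard deviations $w_i$. Denote their values of $s$ and $K$ by $s_\lambda$ and $K_\lambda$. Both are continuous in $\lambda$, and $K_\lambda\to0$ as $\lambda\to\infty$.

Relation (\ref{main}) with the angles $\alpha_i(\lambda_0)$ shows that $K\leq K_{\lambda_0}$, and likewise that $K_\lambda\leq K_{\lambda_0}$. Hence $K=K_\mu$ for some $\mu\geq\lambda_0$. For $\lambda>\lambda_0$, the expression under the infimum in (\ref{opt}), evaluated at the angles $\alpha_i(\lambda)$, equals
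$$
s_\lambda^2+(K_\lambda-K)\tan\alpha(\lambda).
$$
If $\mu>\lambda_0$, take $\lambda=\mu$. If $\mu=\lambda_0$, the second term is nonpositive, and we let $\lambda\downarrow\lambda_0$. In both cases (\ref{opt}) is at most $s_\mu^2$, so the upper bound is attained. \hfill$\Box$

\medskip
{\sf Proof of Theorem 2}~The pair sums add up to $(N-1)S$, so Theorem 1 gives $(N-1)^2s^2\leq\Phi$. Together with (\ref{id}), this is the first inequality in (\ref{var}). For $N=3$, any three observables $C_{12},C_{13},C_{23}$ are the pair sums of $A_1=(C_{12}+C_{13}-C_{23})/2$ and its two analogues. The optimality claim therefore follows from that of Theorem 1.

For the second inequality choose $\alpha_{ij}=\alpha d_{ij}/D$. Pairs with $d_{ij}=0$ are given positive angles that tend to zero. Using $\cot x\leq1/x$ and writing $\kappa=K'/D^2$, we obtain
$$
0\leq\frac{\Phi}{D^2}\leq\frac{1-\kappa\alpha}{\alpha\cot\alpha},\qquad0<\alpha<\frac\pi2 .
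$$
In particular $\kappa\leq2/\pi$. We must show that $\Phi/D^2\leq1-3\kappa^2/4$. If $\kappa=0$, let $\alpha\to0$. Otherwise take $\alpha=3\kappa/2<1$. Since $2\zeta(2n)\leq\pi^2/3$ and $\pi^2>3$,
$$
\alpha\cot\alpha=1-\sum_{n\geq1}\frac{2\zeta(2n)}{\pi^{2n}}\alpha^{2n}
\geq1-\sum_{n\geq1}\left(\frac{\alpha^2}{3}\right)^n=\frac{1-2\alpha^2/3}{1-\alpha^2/3}.
$$
As $1-\kappa\alpha=1-2\alpha^2/3>0$, we get $\Phi/D^2\leq1-\alpha^2/3=1-3\kappa^2/4$.

Finally, (\ref{QK}) is (\ref{main}) with all $\alpha_i=\theta$, after $s^2$ is eliminated by (\ref{id}). For equal angles the chords (\ref{chord}) form the fan, up to a common factor, which gives the equality case. \hfill$\Box$

\medskip
{\sf Proof of Theorem 3}~By continuity in the vectors $a_i$, we may assume that all $w_i>0$. Choose $\alpha_i=\arctan(Nw_i\tan\theta/L)$. Concavity of $\arctan$ on $[0,\infty)$ gives $\alpha\leq N\theta\leq\pi/2$, and hence $\cot\alpha\geq\cot N\theta$. The left side of (\ref{main}) equals $L^2/(N\tan\theta)$, which proves (\ref{dido}). For the fan, all $\alpha_i=\theta$ and each step is an equality. \hfill$\Box$

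\medskip
{\sf Proof of Theorem 4}~Put $u_{ij}=w_i+w_j$. We have $\sum_{i<j}u_{ij}=(N-1)L$, and (\ref{id}) gives $\sum_{i<j}(u_{ij}^2-d_{ij}^2)=L^2-s^2$. These yield the classical identity behind the generalized Hlawka inequality \cite{Mitrinovic},
\begin{equation}\label{hid}
(N-2)(L+s)(L-B_L)=\sum_{i<j}(u_{ij}-d_{ij})(L-u_{ij}+s-d_{ij}).
\end{equation}
We bound each factor on the right. Theorem 3 for the two observables $A_i,A_j$, with $\tau=\tan\theta$, reads
$$
u_{ij}^2\geq(1-\tau^2)d_{ij}^2+2\tau c_{ij},\qquad0<\tau\leq1 .
$$
The supremum over $\tau$ is $\ell_{ij}^2$, so $u_{ij}\geq\ell_{ij}\geq d_{ij}$. Next we claim that
\begin{equation}\label{mm}
L-u_{ij}\geq m_{ij}\geq|s-d_{ij}| .
\end{equation}
For $N\geq4$, with $k,l$ running over the indices other than $i,j$,
$$
(N-3)\sum_kw_k=\sum_{k<l}u_{kl}\geq\sum_{k<l}\ell_{kl}\geq\sum_{k<l}d_{kl}\geq(N-3)\Big\|\sum_ka_k\Big\|,
$$
and the last norm is at least $|s-d_{ij}|$. For $N=3$, put $a=a_1+a_2+a_3$ and $b=a_i+a_j$. Then $(L-u_{ij})^2=s^2+d_{ij}^2-2\,{\rm Re}\langle a,b\rangle$, and the Cauchy--Schwarz inequality gives $(2\,{\rm Re}\langle a,b\rangle)^2+\gamma_{ij}^2\leq4s^2d_{ij}^2$. This proves (\ref{mm}) in both cases. The second inequality in (\ref{mm}) is strict if some $c_{kl}>0$ (for $N\geq4$) or if $\gamma_{ij}>0$ (for $N=3$).

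It follows that the right side of (\ref{hid}) is at least $R$. Thus $x=L+s$ satisfies $x(x-B_L-s)\geq R/(N-2)\geq0$. If $x=0$, all quantities vanish. Otherwise $x$ is at least the larger root of this quadratic, which is (\ref{hl}).

For a fan with $2(N-1)\theta\leq\pi/2$, put $\delta=2(j-i)\theta$. Then $d_{ij}^2=2+2\cos\delta\geq2\sin\delta=c_{ij}$, and so $\ell_{ij}=2=u_{ij}$. For $N\geq4$ this also gives $m_{ij}=N-2=L-u_{ij}$. For $N=3$ the same equality holds, because $a$ and $b$ are proportional and ${\rm Re}\langle a,b\rangle\geq0$. Hence (\ref{hl}) is an equality. \hfill$\Box$

\medskip
{\sf Proof of Theorem 5}~We first construct a majorant on the unit circle by the Hermite interpolation method of Yudin and of Cohn and Kumar \cite{Yudin,CohnKumar}. We then extend it to the disc and evaluate it at the squares of the normalized inner products.

{\it Step 1.} We claim that there is a function $F(z)=f_0-\sum_{k=1}^{N-2}f_k\,{\rm Re}\,z^k$, with $f_k\geq0$ for $k\geq1$, such that
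\begin{equation}\label{maj}
|1-z|^p\leq F(z)\qquad(|z|\leq1),
\end{equation}
with equality at every $N$th root of unity other than $1$.

Let $h(t)=-(2-2t)^{p/2}$. Since $0<p\leq2$, all derivatives of $h$ of positive order are nonnegative for $t<1$. Let $t_1\leq\dots\leq t_{N-1}$ list the numbers $\cos(2\pi k/N)$, $1\leq k\leq N-1$, with multiplicity. Each occurs twice, except that $-1$ occurs once when $N$ is even. Put $\omega_n(t)=\prod_{j\leq n}(t-t_j)$. The Hermite interpolant of $h$ at these nodes has the Newton form
$$
P(t)=h(t_1)+\sum_{n=1}^{N-2}b_n\omega_n(t),
$$
where $b_n=h^{(n)}(\xi_n)/n!\geq0$ for some $\xi_n\in[-1,1)$. For $t\in[-1,1)$, the remainder formula gives, with some $\xi\in[-1,1)$,
$$
h(t)-P(t)=\frac{h^{(N-1)}(\xi)}{(N-1)!}\,\omega_{N-1}(t)\geq0,
$$
because $\omega_{N-1}$ is a square, or $1+t$ times a square. By continuity $h\geq P$ also at $t=1$.

We next show that each $\omega_n(\cos\varphi)$, $n\leq N-2$, has nonnegative cosine coefficients. Let $q=e^{i\pi/N}$. For $0\leq n\leq N-1$ with $N-n$ odd, the $q$-binomial theorem gives
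$$
E_n(z):=\prod_{j=1}^n(z+q^{n+1-2j})=\sum_{k=0}^nz^{n-k}\prod_{l=1}^k\frac{\sin((n-l+1)\pi/N)}{\sin(l\pi/N)} .
$$
All these coefficients are positive. The zeros of $E_n$ are the $n$ roots of $z^N=1$ nearest to $-1$. Comparing zeros, we find for $z=e^{i\varphi}$ and $1\leq n\leq N-2$ that
$$
(2z)^n\omega_n(\cos\varphi)=\prod_{j\leq n}(z^2-2t_jz+1)=
\begin{cases}E_n(z)^2,&N-n\text{ odd},\\ E_{n-1}(z)E_{n+1}(z),&N-n\text{ even}.\end{cases}
$$
So $\omega_n(\cos\varphi)$ is a nonnegative combination of $\cos k\varphi$, $0\leq k\leq n$.

Consequently $-P(\cos\varphi)=f_0-\sum_{k=1}^{N-2}f_k\cos k\varphi$ with $f_k\geq0$ for $k\geq1$, and this defines $F$. As $-h(\cos\varphi)=|1-e^{i\varphi}|^p$, inequality (\ref{maj}) holds on the unit circle, with the stated equalities. Since $F$ is harmonic and $|1-z|^p$ is continuous and subharmonic, the maximum principle extends (\ref{maj}) to the disc.

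Taking $z=1$ in (\ref{maj}), and summing $F$ over the $N$th roots of unity, we obtain
\begin{equation}\label{f0}
F(1)\geq0,\qquad Nf_0=F(1)+T_p .
\end{equation}

{\it Step 2.} Write $a_i=w_iv_i$ with unit vectors $v_i$. Put $g_{ij}=\langle v_i,v_j\rangle$, $y_i=w_i^p$ and $U=\sum_iy_i$. Every complex number $g$ satisfies
$$
|1-g^2|^2=(1-|g|^2)^2+4({\rm Im}\,g)^2 .
$$
Hence $c_{ij}\leq w_iw_j|1-g_{ij}^2|$, and (\ref{maj}) gives $c_{ij}^p\leq y_iy_jF(g_{ij}^2)$. Moreover, for $k\geq1$,
$$
\sum_{i,j}y_iy_j\,g_{ij}^{2k}=\Big\|\sum_iy_i\,v_i^{\otimes2k}\Big\|^2\geq0 .
$$
Using these facts, (\ref{f0}) and $\sum_iy_i^2\geq U^2/N$, we find
$$
2\sum_{i<j}c_{ij}^p\leq\sum_{i,j}y_iy_jF(g_{ij}^2)-F(1)\sum_iy_i^2
\leq\left[f_0-\frac{F(1)}{N}\right]U^2=\frac{T_p}{N}U^2 .
$$
This is (\ref{pow}).

{\it Step 3.} In proving (\ref{prod}) we may assume that all $c_{ij}>0$, so that all $w_i>0$. By homogeneity we may then take $w_i=1$. Relation (\ref{pow}) becomes $\sum_{i<j}c_{ij}^p\leq NT_p/2$. Both sides equal $N(N-1)/2$ at $p=0$, so their derivatives at $p=0$ satisfy
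$$
\sum_{i<j}\ln c_{ij}\leq\frac N2\ln\prod_{k=1}^{N-1}2\sin\frac{k\pi}{N}=\frac N2\ln N .
$$
This is (\ref{prod}). The fan of angle $\pi/(2N)$ has $w_i=1$ and $c_{ij}=2\sin\frac{(j-i)\pi}{N}$. For it $\sum_{i<j}c_{ij}^p=NT_p/2$ for all $p$, so both relations are equalities. \hfill$\Box$

\end{document}
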